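\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}

\begin{document}
\title{A short proof of the labelled and unlabelled\\
enumeration of $k$-gonal 2-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labelle, Lamathe and Leroux found explicit formulas for the number of
labelled $k$-gonal 2-trees, and generating series and asymptotic formulas
for the unlabelled ones. We prove these results, for every $k\geq3$, from
one sum over the $2k$ symmetries of a polygon. The sum can be rewritten
without subtraction, and both the labelled numbers and the asymptotics are
read off from that form. Odd and even $k$ are treated together. The proof
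uses no species, no cycle index series and no expansion at a branch point.
\end{abstract}

\section{Introduction}

Fix $k\geq3$. A \emph{$k$-gonal 2-tree}, or here simply a \emph{2-tree},
is a graph grown from a single edge by repeatedly gluing a $k$-gon, with
$k-2$ new vertices, along an existing edge. It is \emph{labelled} if its
$n$ polygons are numbered $1,\dots,n$, and \emph{oriented} if its edges are
directed so that every polygon is a directed cycle. A direction on one edge
extends to exactly one orientation. All structures are counted up to
isomorphism.

For $k=3$, unlabelled 2-trees were counted by Harary and Palmer \cite{HP},
following Otter's treatment of trees \cite{Otter}, and later by Fowler,
Gessel, Labelle and Leroux \cite{FGLL} with the theory of species
\cite{BLL}. Harary, Palmer and Read \cite{HPR} considered arbitrary $k$ in
the outerplanar case.

The general problem was solved by Labelle, Lamathe and Leroux \cite{LLL}.
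For odd $k$ they compute the cycle index series of three two-sort quotient
species. For even $k$ they distinguish totally symmetric, mixed and
alternated pages, and analyse by cases the polygons having several axes of
symmetry. Separate arguments give the labelled numbers. Their asymptotics
rest on Bender's theorem and on a singular expansion, carried to order
$3/2$ because the square-root term cancels.

In 2013, Gainer-Dewar \cite{GD} described $k$-gonal 2-trees of both
parities by equations between three-sort species with a group action. That
paper relies on the cycle index calculus for such species, and does not
derive the formulas below or the asymptotics. Gainer-Dewar and Gessel
\cite{GG} counted a different family, the $k$-trees, which includes our
case $k=3$, by applying Burnside's lemma directly to unlabelled rooted
structures. More recently, Stufler \cite{St} reproved Otter's asymptotic
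formula by writing the series of unlabelled trees, up to a small term, as a
substitution in the series of labelled trees. For rooted trees this
substitution goes back to P\'olya \cite{Po}.

In this paper we give a short self-contained proof of the enumeration in
\cite{LLL}. Put $p=k-1$, and let $q$ be the number of sides of a $k$-gon
opposite to a given side: $q=0$ for odd $k$ and $q=1$ for even $k$. Write
$F_{[d]}$ for $F(x^d)$. Define $b=\sum b_nx^n$ and $s=\sum s_nx^n$ by
\begin{equation}\label{PQ}
P=xb^p,\qquad Q=cs^q,\qquad c=x\,b_{[2]}^{(p-q)/2},
\end{equation}
\begin{equation}\label{bs}
b=\exp\sum_{i\geq1}\frac{P_{[i]}}{i},\qquad
s=\exp\Bigl(\sum_{i\text{ odd}}\frac{Q_{[i]}}{i}
+\sum_{i\text{ even}}\frac{P_{[i]}}{i}\Bigr).
\end{equation}
These equations determine the coefficients degree by degree. Let $\omega$
and $\eta$ be the two exponentials in (\ref{bs}) with the term $i=1$ left
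out, so that
\begin{equation}\label{split}
b=\omega\exp(xb^p),\qquad s=\eta\exp(cs^q).
\end{equation}

\begin{theo}[Labelle, Lamathe and Leroux]\label{main}
Let $k\geq3$.
\begin{enumerate}
\item[\rm(i)] The series $A_o=\sum\widetilde a_{o,n}x^n$ and
$A=\sum\widetilde a_nx^n$ of unlabelled oriented and unoriented $k$-gonal
2-trees, counted by polygons, are
\begin{align}
A_o&=b-\frac{k-1}{k}\,xb^k
+\frac xk\sum_{d\mid k,\ d>1}\phi(d)\,b_{[d]}^{k/d},\label{Ao}\\
A&=\frac{A_o+s}{2}
+\frac{qx}{4}\Bigl(b_{[2]}^{k/2}-s^2\,b_{[2]}^{(k-2)/2}\Bigr),\label{A}
\end{align}
where $\phi$ is Euler's function.
\item[\rm(ii)] For $n\geq2$, the numbers of labelled oriented and
unoriented $k$-gonal 2-trees with $n$ polygons are
\[
a_{o,n}=(pn+1)^{n-2},\qquad
a_n=\tfrac12\bigl((pn+1)^{n-2}+(qn+1)^{n-2}\bigr).
\]
\item[\rm(iii)] The equation $\xi\,\omega(\xi)^p=1/(\e p)$ has a unique
positive root $\xi$. Put $\mu=1+p\xi\omega'(\xi)/\omega(\xi)$. As
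$n\to\infty$,
\[
b_n\sim\alpha\,\xi^{-n}n^{-3/2},\qquad
\widetilde a_{o,n}\sim\overline\alpha\,\xi^{-n}n^{-5/2},\qquad
\widetilde a_n\sim\tfrac12\,\widetilde a_{o,n},
\]
where
\[
\alpha=\frac{(p\xi)^{-1/p}\mu^{1/2}}{p\sqrt{2\pi}},\qquad
\overline\alpha=\frac{(p\xi)^{-1/p}\mu^{3/2}}{p^2\sqrt{2\pi}}
=2\pi p\,(p\xi)^{2/p}\alpha^3 .
\]
\end{enumerate}
\end{theo}

Several ingredients of the proof are borrowed. The decomposition into pages
is that of \cite{FGLL,LLL}. The use of the centre of a tree is the usual
argument for Otter's formula and for dissymmetry theorems \cite{Otter,BLL}.
Working on isomorphism classes, and the count of invariant multisets, follow
\cite{GG}. The plan for the asymptotics is that of \cite{St}, with the
probabilistic limit theorems quoted there replaced by an elementary lemma.

The simplification comes from two identities. The first, (\ref{sum}),
gives each symmetry of the polygon the coefficient one minus its number of
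fixed sides, and replaces the separate analyses of odd and even $k$. The
second, (\ref{pos1})--(\ref{pos2}), shows that reflections contribute a
series of the same shape as rotations, with $q$ in place of $p$. It yields
(ii) and (iii) with no further combinatorics.

Section 2 interprets $b$ and $s$. Section 3 proves (i) and (ii), and
Section 4 proves (iii). The complements to Theorem~\ref{main} found in
\cite{LLL}, such as the cycle index of the rooted species and the expansion
of $\xi$ in powers of $1/p$, are neither used nor reproved.

We need two classical counting tools. \emph{Burnside's lemma} says that if
a finite group acts on a weighted set and preserves weights, then the total
weight of the orbits is the average, over the group, of the total weight of
the fixed points. \emph{Lagrange inversion} says that if $u=z\Phi(u)$, then
$[z^n]F(u)=\frac1n[u^{n-1}]F'(u)\Phi(u)^n$ for $n\geq1$.

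\section{Oriented-edge rooted 2-trees}

In order to count labelled and unlabelled structures together, in Sections
2 and 3 we give each polygon one of $N$ colours, of weights
$x_1,\dots,x_N$. Isomorphisms preserve colours, and the weight of a
structure is the product of the weights of its polygons. We put
$x=x_1+\dots+x_N$, and $F_{[d]}$ now means $F(x_1^d,\dots,x_N^d)$. The
unlabelled case is $N=1$. The labelled structures with $n$ polygons are
those of weight $x_1\cdots x_n$.

The polygons of a 2-tree $T$ are exactly its $k$-cycles, since every other
cycle created by a gluing is longer. Isomorphisms therefore preserve them.
The growth of $T$ can be started from any polygon, hence from any edge.
Indeed, suppose that $T$ comes from $T'$ by a last gluing. To start from a
polygon of $T'$, use induction. To start from the last polygon, draw it and
then grow $T'$ from the common edge, again by induction. It follows that,
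seen from one of its polygons, $T$ consists of $k$ arbitrary 2-trees, the
\emph{branches}, glued on the sides and otherwise disjoint.

An \emph{arc} is an edge with a direction. Let $\B$ be the set of
isomorphism classes of 2-trees rooted at an arc, and let $\tau$ be the
involution of $\B$ that reverses the root.

\begin{prop}\label{rooted}
The total weight of $\B$ is $b$, and the total weight of the fixed points of
$\tau$ is $s$.
\end{prop}

\begin{proof}
Call these two weights $b$ and $s$; we check (\ref{bs}), with $P$ and $Q$
given by (\ref{PQ}). An element of $\B$ is a multiset of \emph{pages}. A
page is a polygon containing the root, with the branches on its other $p$
sides. Direct these sides along the path from the tail of the root to its
head. A page is then a colour together with a sequence
$(t_1,\dots,t_p)\in\B^p$, so the pages have total weight $P$. Multisets from
a set of total weight $F$ have total weight
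$\prod_w(1-w)^{-1}=\exp\sum_iF_{[i]}/i$, where $w$ runs over the weights of
the elements. This gives the equation for $b$.

Reversing the root changes $(t_1,\dots,t_p)$ into
$(\tau t_p,\dots,\tau t_1)$. In a fixed page, the first $(p-q)/2$ entries
are arbitrary and determine the last $(p-q)/2$, and the middle entry, present
when $q=1$, is fixed by $\tau$. So the fixed pages have total weight $Q$.
The other pages form pairs exchanged by $\tau$, and these pairs have total
weight $(P_{[2]}-Q_{[2]})/2$. A fixed element of $\B$ is a multiset of fixed
pages and of such pairs. Hence
\begin{equation}\label{salt}
s=\exp\sum_{i\geq1}\Bigl(\frac{Q_{[i]}}{i}
+\frac{P_{[2i]}-Q_{[2i]}}{2i}\Bigr),
\end{equation}
which is the equation for $s$ in (\ref{bs}).
\end{proof}

\begin{rem}
Let $N=1$. For odd $k$, (\ref{salt}) is the exponential appearing in the
formula of \cite{LLL} for $A$. For even $k$, it is their series
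$\widetilde a_{\rm S}$, and $Q$ is their
$\widetilde P_{\rm TS}+\widetilde P_{\rm M}$. (As far as we recall,
Howroyd's program \cite{Ho} also merges these two terms.) Logarithmic
differentiation of (\ref{bs}) gives the recursive form of the enumeration:
with $P_d=[x^d]P$, $Q_d=[x^d]Q$, and sums over $i,d\geq1$ with $id\leq n$,
\[
nb_n=\sum dP_d\,b_{n-id},\qquad
ns_n=\sum_{i\text{ odd}}dQ_d\,s_{n-id}+\sum_{i\text{ even}}dP_d\,s_{n-id}.
\]
\end{rem}

\section{Oriented and unoriented $k$-gonal 2-trees}

In this section $A_o$ and $A$ are the total weights of the coloured oriented
and unoriented 2-trees.

\subsection{Unlabelled enumeration}

Fix a model $k$-gon, with dihedral group $D_k$ and rotation group $C_k$. A
\emph{decoration} assigns an element of $\B$ to each of its $2k$ arcs, so
that the two arcs of a side receive elements exchanged by $\tau$. In other
words, it prescribes a branch on each side. The group $D_k$ permutes the
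arcs, and so acts on the set $\D$ of decorations. For $g\in D_k$, let $W_g$
be the total weight of the decorations fixed by $g$, and let $f(g)$ be the
number of sides that $g$ maps to themselves.

\begin{prop}\label{unroot}
We have
\begin{equation}\label{sum}
A_o=b+\frac xk\sum_{g\in C_k}\bigl(1-f(g)\bigr)W_g,\qquad
A=\frac{b+s}2+\frac x{2k}\sum_{g\in D_k}\bigl(1-f(g)\bigr)W_g .
\end{equation}
\end{prop}

\begin{proof}
Given a 2-tree $T$, take its edges and polygons as nodes, and link each
polygon to its sides. This graph is a tree, since a gluing attaches one new
polygon node carrying $p$ new leaves. All its leaves are edge nodes, so its
diameter is even and its centre is a single node. Send every other node to
the first link on its path to the centre. This is a bijection onto the
links, and it commutes with the automorphisms of $T$. Counting orbits under
these automorphisms, we get
\[
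1=\#\{\text{orbits of edges}\}+\#\{\text{orbits of polygons}\}
-\#\{\text{orbits of links}\}.
\]
Multiply by the weight of $T$ and sum over $T$. The left side gives $A$. The
three terms on the right count 2-trees rooted at an edge, at a polygon, and
at a polygon with a marked side.

The first are the orbits of $\tau$ on $\B$, of total weight $(b+s)/2$. The
second and third are, apart from the colour of the root polygon, the orbits
of $D_k$ on $\D$ and on $\D\times\{\text{sides}\}$. In these two sets the
fixed points of $g$ have total weights $W_g$ and $f(g)W_g$. Burnside's lemma
gives the formula for $A$.

For oriented $T$, use the automorphisms that preserve the orientation. As
the orientation is determined by that of one edge, the edge-rooted
structures are now the elements of $\B$, and $C_k$ takes the place of $D_k$.
\end{proof}

\begin{cor}\label{exact}
Formulas {\rm(\ref{Ao})} and {\rm(\ref{A})} hold for any number of colours.
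In particular, Theorem~{\rm\ref{main}(i)} holds.
\end{cor}

\begin{proof}
The identity has $f=k$ and $W_g=b^k$. For each divisor $d>1$ of $k$, the
$\phi(d)$ rotations of order $d$ move the sides in $k/d$ cycles of length
$d$. One branch can be chosen freely in each cycle, so $f=0$ and
$W_g=b_{[d]}^{k/d}$. This proves (\ref{Ao}).

A reflection reverses its $f$ fixed sides and exchanges the others in pairs,
so $W_g=s^f\,b_{[2]}^{(k-f)/2}$. By (\ref{sum}),
\[
2A-A_o=s+\frac xk\sum_{g\text{ reflection}}
\bigl(1-f(g)\bigr)\,s^{f(g)}\,b_{[2]}^{(k-f(g))/2}.
\]
For odd $k$, every reflection has $f=1$ and the sum vanishes. For even $k$,
half of the $k$ reflections have $f=0$ and half have $f=2$. This proves
(\ref{A}).
\end{proof}

For example, when $k=4$ and $N=1$ we find
$b=1+x+4x^2+19x^3+107x^4+\cdots$ and $s=1+x+2x^2+5x^3+13x^4+\cdots$. Then
$A=1+x+x^2+3x^3+8x^4+\cdots$, in agreement with Table 1 of \cite{LLL}.

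\subsection{A positive form, and labelled enumeration}

For an integer $r\geq0$, put
\[
R_r(z)=\sum_{n\geq0}(rn+1)^{n-1}\frac{z^n}{n!},\qquad
L_r(z)=\sum_{n\geq0}(rn+1)^{n-2}\frac{z^n}{n!}.
\]

\begin{prop}\label{positive}
We have $b=\omega R_p(x\omega^p)$, and
\begin{align}
A_o&=\omega\,L_p(x\omega^p)
+\frac xk\sum_{d\mid k,\ d>1}\phi(d)\,b_{[d]}^{k/d},\label{pos1}\\
2A-A_o&=\eta\,L_q(c\eta^q)+\frac{qx}{2}\,b_{[2]}^{k/2}.\label{pos2}
\end{align}
\end{prop}

\begin{proof}
Let $R$ be the unique formal solution of $R=\exp(zR^r)$. Then $u=\log R$
satisfies $u=z\e^{ru}$, and Lagrange inversion gives
$n!\,[z^n]R^j=j(rn+j)^{n-1}$. Thus $R=R_r$, and
$n!\,[z^n]\,zR^{r+1}=n(r+1)(rn+1)^{n-2}$. Consequently
\begin{equation}\label{RL}
R_r-\frac r{r+1}\,zR_r^{r+1}=L_r .
\end{equation}
By (\ref{split}), the series $b/\omega$ and $s/\eta$ solve $R=\exp(zR^r)$
for $(r,z)=(p,x\omega^p)$ and $(r,z)=(q,c\eta^q)$ respectively. So
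$b=\omega R_p(x\omega^p)$ and $s=\eta R_q(c\eta^q)$, and (\ref{RL}) becomes
\[
b-\frac p{p+1}\,xb^{p+1}=\omega L_p(x\omega^p),\qquad
s-\frac q{q+1}\,cs^{q+1}=\eta L_q(c\eta^q).
\]
Substitute these in (\ref{Ao}) and (\ref{A}), recalling that $q$ is $0$ or
$1$.
\end{proof}

\begin{cor}
Theorem~{\rm\ref{main}(ii)} holds.
\end{cor}

\begin{proof}
Take $N=n\geq2$ and compute modulo $x_1^2,\dots,x_n^2$. For $d\geq2$, every
$F_{[d]}$ reduces to its constant term. Hence
$\omega\equiv\eta\equiv b_{[d]}\equiv1$ and $c\equiv x$. Up to linear terms,
(\ref{pos1}) and (\ref{pos2}) become $A_o\equiv L_p(x)$ and
$2A-A_o\equiv L_q(x)$. The coefficient of $x_1\cdots x_n$ in $L_r(x)$ is
$(rn+1)^{n-2}$.
\end{proof}

\section{Asymptotics}

From now on $N=1$, and $z(x)=x\omega(x)^p$. Stirling's formula gives, for
$r\geq1$ and $h=1,2$,
\begin{equation}\label{stirling}
\frac{(rj+1)^{j-h}}{j!\,(\e r)^j}\sim
\frac{\e^{1/r}}{r^h\sqrt{2\pi}}\;j^{-h-1/2}\qquad(j\to\infty).
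\end{equation}
So $R_r$ and $L_r$ have radius of convergence $1/(\e r)$, while $L_0=\exp$
is entire. All the series in Proposition~\ref{positive} have nonnegative
coefficients. Its identities therefore hold, with values in $[0,\infty]$, at
every $x>0$.

\begin{prop}\label{radius}
The radius of convergence $\xi$ of $b$ lies in $(0,1)$. The series $\omega$
converges for $|x|<\sqrt\xi$, and $\xi$ is the unique positive root of
$z(x)=1/(\e p)$. Both $A_o-\omega L_p(z)$ and $2A-A_o$ have radius of
convergence greater than $\xi$.
\end{prop}

\begin{proof}
Encode an element of $\B$ as follows: for each page, in some order, write
$1$ followed by the codes of its $p$ entries; then finish with $0$. The code
determines the element, and has $n$ ones and $pn+1$ zeros if there are $n$
polygons. Thus $b_n\leq2^{kn+1}$ and $\xi>0$. Since
$b=\omega R_p(z)\geq R_p(x)$, we also have $\xi\leq1/(\e p)<1$.

Let $0<x<\sqrt\xi$. For $i\geq2$ we have $P(x^i)\leq x^ib(x^2)^p$, so
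$\omega(x)$ is finite. Now $b(x)=\omega(x)R_p(z(x))$ is finite for $x<\xi$
and infinite for $x>\xi$. As $z$ is continuous and strictly increasing, it
takes the value $1/(\e p)$ at $\xi$ and nowhere else.

The terms $b_{[d]}^{k/d}$, $d\geq2$, of (\ref{pos1}) and (\ref{pos2}) are
finite for $x<\sqrt\xi$, so only $\eta L_q(c\eta^q)$ remains to be bounded.
Fixed pages are pages, so $Q\leq P$ and $\eta\leq\omega$. Also
$b_{[2]}^{1/2}=\exp\sum_{i\text{ even}}P_{[i]}/i\leq\omega$. Hence
$c\eta^q\leq x\omega^{p-q}\omega^q=z$, and
\[
\eta L_q(c\eta^q)\leq\omega L_q(z).
\]
The radius of $L_q$ is at least $1/\e$, whereas $z(\xi)=1/(\e p)<1/\e$. The
right side is therefore finite at some $x>\xi$.
\end{proof}

It remains to estimate the coefficients of $\omega R_p(z)$ and
$\omega L_p(z)$. One lemma does both. Its first step is the easy case of the
renewal theorem \cite[Ch.~XIII]{Fe}, and its second is a Chernoff bound.

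\begin{lem}\label{renewal}
Let $G(y)$ and $H(y)$ have nonnegative coefficients and radii of convergence
greater than $1$. Suppose that $G(1)=H(1)=1$ and $H(0)=0<H'(0)$, and put
$\mu=H'(1)$. If $\lambda_j\sim Cj^{-\gamma}$ with $C,\gamma>0$, then
\[
[y^n]\sum_{j\geq0}\lambda_j\,GH^j\sim C\mu^{\gamma-1}n^{-\gamma}.
\]
\end{lem}

\begin{proof}
Put $u_{n,j}=[y^n]GH^j$. This is nonnegative, and zero for $j>n$. For
$|y|\leq1$ we have
$\operatorname{Re}(1-H(y))\geq H'(0)(1-\operatorname{Re}y)$, so the only
zero of $1-H$ in the closed unit disc is the simple zero $y=1$. Therefore
$G/(1-H)-1/(\mu(1-y))$ is analytic on a larger disc, and
\begin{equation}\label{total}
\sum_ju_{n,j}=[y^n]\frac{G}{1-H}\longrightarrow\frac1\mu .
\end{equation}

Fix $0<\varepsilon<1$. The function $H(y)^{(1-\varepsilon)/\mu}/y$ has value
$1$ and derivative $-\varepsilon$ at $y=1$, so it takes a value $\theta<1$
at some $y>1$ where $G$ and $H$ converge. For
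$j\leq(1-\varepsilon)n/\mu$ this gives
\[
u_{n,j}\leq G(y)H(y)^jy^{-n}\leq G(y)\,\theta^n .
\]
The same argument, with $1+\varepsilon$ and some $y<1$, applies to
$j\geq(1+\varepsilon)n/\mu$. Since the $\lambda_j$ are bounded, these two
ranges of $j$ contribute exponentially little to (\ref{total}) and to
$\sum_j\lambda_ju_{n,j}$. For the remaining $j$, uniformly,
\[
C\mu^\gamma(1+\varepsilon)^{-\gamma}-o(1)\leq n^\gamma\lambda_j
\leq C\mu^\gamma(1-\varepsilon)^{-\gamma}+o(1).
\]
Multiply by $u_{n,j}$, sum using (\ref{total}), and let $n\to\infty$ and
then $\varepsilon\to0$.
\end{proof}

\begin{cor}
Theorem~{\rm\ref{main}(iii)} holds.
\end{cor}

\begin{proof}
By Proposition~\ref{radius}, the lemma applies to
$G(y)=\omega(\xi y)/\omega(\xi)$ and $H(y)=z(\xi y)/z(\xi)$, with
$H'(1)=1+p\xi\omega'(\xi)/\omega(\xi)=\mu$. Since
$\omega(\xi)=(\e p\xi)^{-1/p}$, (\ref{stirling}) gives
\[
\lambda_j:=\omega(\xi)\,\frac{(pj+1)^{j-h}}{j!\,(\e p)^j}
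\sim\frac{(p\xi)^{-1/p}}{p^h\sqrt{2\pi}}\;j^{-h-1/2}.
\]
With $x=\xi y$, the sum $\sum_j\lambda_jGH^j$ equals $\omega R_p(z)=b$ for
$h=1$ and $\omega L_p(z)$ for $h=2$. Hence
$b_n\sim\alpha\,\xi^{-n}n^{-3/2}$ and
$[x^n]\,\omega L_p(z)\sim\overline\alpha\,\xi^{-n}n^{-5/2}$. By
Proposition~\ref{radius}, both $\widetilde a_{o,n}$ and $2\widetilde a_n$
differ from the last coefficient by $O(\rho^{-n})$ for some $\rho>\xi$.
\end{proof}

\begin{rem}
Two details in the asymptotic section of the arXiv version of \cite{LLL}
need correction. First, our $\overline\alpha$ agrees with the first
expression given there; the second lacks the factor $\xi$ in front of
$\omega'(\xi)$. Second, the relation
$\widetilde a_n\sim\frac12\widetilde a_{o,n}$ is justified there by the
assertion that the terms of (\ref{A}) other than $A_o/2$ have radius at
least $\sqrt\xi$. This fails for $s$ when $k=4,6,8$. Indeed, suppose that
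$k$ is even and that $s$ converges on $(0,\sqrt\xi)$. On that interval
$c\eta=Q\e^{-Q}\leq1/\e$ and $\eta^2\geq b_{[2]}$, so
$P(x^2)\leq(c\eta)^2\leq\e^{-2}$. But $P\e^{-pP}=z$ gives $P(\xi)=1/p$,
which forces $p\geq\e^2>7$. Proposition~\ref{radius} supplies the weaker
bound that is needed, for every $k\geq3$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BLL} F. Bergeron, G. Labelle and P. Leroux, \emph{Combinatorial
Species and Tree-like Structures}, Cambridge University Press, 1998.
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, vol.~I, 3rd ed., Wiley, 1968.
\bibitem{FGLL} T. Fowler, I. Gessel, G. Labelle and P. Leroux, The
specification of 2-trees, \emph{Adv. Appl. Math.} 28 (2002), 145--168.
\bibitem{GD} A. Gainer-Dewar, Enumeration of labeled and unlabeled $k$-gonal
and polygonal 2-trees and succulents by vertices, arXiv:1309.4481 (2013).
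\bibitem{GG} A. Gainer-Dewar and I. M. Gessel, Counting unlabeled $k$-trees,
\emph{J. Combin. Theory Ser. A} 126 (2014), 177--193.
\bibitem{HP} F. Harary and E. M. Palmer, \emph{Graphical Enumeration},
Academic Press, 1973.
\bibitem{HPR} F. Harary, E. M. Palmer and R. C. Read, On the cell-growth
problem for arbitrary polygons, \emph{Discrete Math.} 11 (1975), 371--389.
\bibitem{Ho} A. Howroyd, entry A340811, \emph{The On-Line Encyclopedia of
Integer Sequences}, 2021.
\bibitem{LLL} G. Labelle, C. Lamathe and P. Leroux, Labelled and unlabelled
enumeration of $k$-gonal 2-trees, \emph{J. Combin. Theory Ser. A} 106
(2004), 193--219; arXiv:math/0312424.
\bibitem{Otter} R. Otter, The number of trees, \emph{Ann. of Math.} 49
(1948), 583--599.
\bibitem{Po} G. P\'olya, Kombinatorische Anzahlbestimmungen f\"ur Gruppen,
Graphen und chemische Verbindungen, \emph{Acta Math.} 68 (1937), 145--254.
\bibitem{St} B. Stufler, Probabilistic enumeration and equivalence of
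nonisomorphic trees, \emph{Discrete Math. Theor. Comput. Sci.} 27:3 (2025),
no.~18; arXiv:2305.16453.
\end{thebibliography}
\end{document}
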